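\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sg}{\mathcal{D}_{sg}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FC}{Flat\text{-}Cot}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

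\begin{document}

\title[Stable derived categories and the Gorenstein property]{Quillen equivalences of stable derived categories and the Gorenstein property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\X$ be a semiseparated Noetherian scheme with a dualizing complex. Grothendieck duality matches complexes of flat sheaves with complexes of injective sheaves, and it matches the totally acyclic complexes on the two sides. We settle the intermediate case of acyclic complexes. The flat and the injective stable derived categories are $\OO_\X$-linearly equivalent, by any enhanced functor at all, if and only if $\X$ is Gorenstein. For schemes of finite type over a perfect field $k$ it is enough that the equivalence be $k$-linear, and over $\mathbb{Q}$ any Quillen equivalence will do. Equivalently, the dg singularity category is self-dual exactly in the Gorenstein case. It follows that the Gorenstein property of a variety over a perfect field is an invariant of its dg singularity category, with no condition on the singular locus. The source of these results is a finiteness theorem for contravariant adjoint functors between singularity categories of dg algebras.
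\end{abstract}

\maketitle

\section{Introduction}

This article is about how far Grothendieck duality extends. Let $\X$ be a semiseparated Noetherian scheme with a dualizing complex $D$. By work of Iyengar--Krause, Neeman, Murfet and Murfet--Salarian \cite{IK,neeman-flat,murfet,MS}, tensoring with $D$ gives the two vertical equivalences below.
\[
\begin{tikzcd}
K_{F\text{-}to}(\FC) \arrow[r,hook] \arrow[d,"D\otimes -"',"\simeq"] & S(Flat) \arrow[r,hook] \arrow[d,dashed,no head,"?"] & K(\FC) \arrow[d,"D\otimes -","\simeq"'] \\
K_{to}(Inj) \arrow[r,hook] & S(Inj) \arrow[r,hook] & K(Inj)
\end{tikzcd}
\]
The top row consists of complexes of flat-cotorsion sheaves and the bottom row of complexes of injective sheaves. From right to left we have all complexes, the acyclic ones, and the totally acyclic ones. Estrada and Gillespie \cite{EG} lifted both vertical arrows to Quillen equivalences. They also showed that the left column is modelled by the Gorenstein flat and the Gorenstein injective model structures on quasi-coherent sheaves.

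The middle column holds the two \emph{stable derived categories}, of Murfet \cite{murfet} and of Krause \cite{krause}. The particular functor $D\otimes-$ identifies them only when $\X$ is Gorenstein \cite{IK,MS}. This does not say whether the two homotopy theories are different, or whether either differs from the one on the left. Our main result answers both questions.

\begin{theorem}\label{them-intro}
Let $\X$ be a semiseparated Noetherian scheme with a dualizing complex. Then $\X$ is Gorenstein if and only if two of the three categories
\[
S(Inj),\qquad S(Flat),\qquad K_{to}(Inj)
\]
are $\OO_\X$-linearly equivalent, and in that case all three are. If $\X$ is of finite type over a perfect field $k$, the same holds with $k$-linear equivalences. If $\X$ is of finite type over $\mathbb{Q}$, it holds with arbitrary Quillen equivalences of the corresponding model structures.
\end{theorem}

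This is proved as Theorem~\ref{them-main}. Here and below, categories and functors are \emph{enhanced}, as those coming from model categories always are; see Section~\ref{subsec-linear}. We now describe the other results.

\subsection{Dualities on singularity categories}
The compact objects of $S(Inj)$ form the singularity category $\Sg(\X)$, and those of $S(Flat)$ form its opposite. So the question is whether $\Sg(\X)$ can be self-dual. A category and its opposite have the same $K$-groups, the same Hochschild (co)homology groups, the same thick subcategories and the same dimension, so none of these invariants can decide it.

In Section~\ref{sec-schemes} we show that for \emph{any} Noetherian scheme, an $\OO_\X$-linear self-duality of $\Sg(\X)$ forces $\X$ to be Gorenstein (Theorem~\ref{them-linear}). Over a perfect field we can compare different schemes, and we do not need an equivalence. A contravariant functor between singularity categories that belongs to a contravariant adjoint pair must kill the residue field of each non-Gorenstein closed point (Corollary~\ref{cor-varieties}). In particular, if $\Y$ is Gorenstein and $\Sg(\X)$ is equivalent to $\Sg(\Y)$, or merely to an admissible subcategory of it, then $\X$ is Gorenstein.

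\subsection{The finiteness theorem}
Everything rests on Theorem~\ref{them-finite}. It concerns nonnegatively graded dg algebras $A$ and $B$ with finite dimensional homology, where $A$ is split. Suppose that two functors satisfy
\[
\RHom_{\Sg(B)}(Z,\Phi M)\simeq \RHom_{\Sg(A)}(M,\Psi Z).
\]
The theorem says that these complexes have finite dimensional homology in each degree. The covariant statement is false, as the identity functor shows.

There are two steps. In Section~\ref{sec-lifting} we lift $\Phi$, up to adding a shifted copy, to the bounded derived categories. In Section~\ref{sec-finite} we use the lift to write the left hand side, as a functor of $M$, as a colimit of functors with finite dimensional homology in each degree. The right hand side is representable, so it is a retract of one of them. Section~\ref{sec-algebras} gives the consequence for finite dimensional algebras.

\subsection{Earlier work, and the limits of the results}
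Self-duality of the singularity category of a Gorenstein ring goes back to Buchweitz \cite{buchweitz}. Wang and Estrada \cite{WE} study such a duality as a stable form of Grothendieck duality. Avramov and Veliche \cite{AV} showed that finiteness of the stable cohomology of the residue field characterizes Gorenstein local rings, and Lemma~\ref{lemma-detect}(2) is their argument. It already gives the invariance of the Gorenstein property for isolated singularities.

We use Vogel's description of stable cohomology \cite{goichot}. We also use the finite cobar construction, which underlies the presentation of $\Sg(A)$ by Chen and Wang \cite{CW} and is a basic example of homotopy finiteness \cite{efimov}. The lifting step is in the spirit of the passage between singular equivalences and bimodules in \cite{wang}.

The enhancements are essential to that step. We do not know whether Theorem~\ref{them-intro} holds for equivalences of the bare triangulated categories; a special case is given in the remark ending Section~\ref{sec-schemes}. We also do not treat $k$-linear equivalences over imperfect fields.

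\section{Preliminaries}

Differentials lower degree, and $\Sigma$ denotes the suspension. Sheaves are quasi-coherent and modules are left modules. A complex over a field is \emph{degreewise finite} if each of its homology groups is finite dimensional.

\subsection{Linear categories}\label{subsec-linear}
By a category we mean a stable $\infty$-category \cite{lurie}. Functors are exact, and $\RHom$ denotes the mapping complex. Over a field $k$ we pass freely between $k$-linear categories and pretriangulated dg categories up to quasi-equivalence \cite{toen,cohn}. We write $\mathcal{D}(k)$ for the derived category of $k$.

An \emph{$\OO_\X$-linear} category is a module over the category $\Perf(\X)$ of perfect complexes. For $\X=\Spec R$ this is an $R$-linear category. The opposite of a linear category is again linear, with a perfect complex acting through its dual.

Let $\mathcal{C}$ be small, idempotent complete and linear over $k$ or over $\OO_\X$. Let $B$ be a commutative algebra in $\Perf(k)$, respectively in $\Perf(\X)$. The \emph{base change} $\mathcal{C}_B$ is an idempotent complete $B$-linear category. It is generated, as a thick subcategory, by objects $M_B$ for $M\in\mathcal{C}$, and
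\begin{equation}\label{eq-basechange}
\RHom_{\mathcal{C}_B}(M_B,N_B)\simeq\RHom_{\mathcal{C}}(M,B\otimes N).
\end{equation}
Base change is compatible with opposites, equivalences and adjunctions.

A \emph{dual pair} between $k$-linear categories $\mathcal{C}$ and $\mathcal{D}$ consists of $k$-linear functors $\Phi\colon\mathcal{C}^{\op}\to\mathcal{D}$ and $\Psi\colon\mathcal{D}^{\op}\to\mathcal{C}$ with a natural $k$-linear equivalence
\[
\langle M,Z\rangle:=\RHom_{\mathcal{D}}(Z,\Phi M)\simeq\RHom_{\mathcal{C}}(M,\Psi Z).
\]
The notion is symmetric in $\mathcal{C}$ and $\mathcal{D}$. An equivalence $\mathcal{C}^{\op}\simeq\mathcal{D}$ forms a dual pair with its inverse.

\subsection{Singularity categories}
For a Noetherian scheme $\X$, let $\Db(\X)$ be the category of complexes with bounded coherent homology. Let $B$ be a dg ring concentrated in degrees $\geq0$, with $H_0(B)$ left Noetherian and $H(B)$ finitely generated over $H_0(B)$. Then $\Db(B)$ denotes the derived category of dg modules with finitely generated total homology. In both cases $\Sg$ is the idempotent completion of $\Db/\Perf$, and $q\colon\Db\to\Sg$ is the canonical functor.

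We use two standard facts. First, for each $N\in\Sg$ the object $N\oplus\Sigma N$ lies in $\Db/\Perf$. Indeed, if $N\oplus N'$ lies there, take the cone of its projection onto $N'$. Second, if two adjoint functors between categories $\Db$ both preserve perfect objects, then they induce adjoint functors on $\Sg$.

Each object of $\Db(B)$ is represented by a semifree module $F$ whose basis is bounded below and finite in each degree. We call such an $F$ a \emph{resolution}. The basis elements of degree $<n$ span a perfect dg submodule $F_{<n}$. Since $B$ lives in degrees $\geq0$, this submodule contains every element of $F$ of degree $<n$. The quotient $F/F_{<n}$ is a resolution concentrated in degrees $\geq n$.

Let $\mathcal{V}(B)$ be the dg category whose objects are the resolutions and whose morphism complexes are
\[
\Hom_B(F,F')\Big/\bigcup_n\Hom_B(F,F'_{<n}).
\]

\begin{lemma}\label{lemma-vogel}
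The dg category $\mathcal{V}(B)$ is a model for $\Db(B)/\Perf(B)$. For $Z,N\in\Db(B)$ there is a cofiber sequence, natural in $N$,
\[
\RHom_B(Z,B)\otimes^{L}_BN\longrightarrow\RHom_B(Z,N)\longrightarrow\RHom_{\Sg(B)}(qZ,qN).
\]
\end{lemma}

\begin{proof}
In a Verdier quotient, the mapping complex from $Z$ to $N$ is the cofiber of
\[
\colim_{P\to N}\RHom_B(Z,P)\to\RHom_B(Z,N),
\]
with $P$ running over the perfect objects; see \cite[Theorem~I.3.3]{NS}. We have $\RHom_B(Z,P)\simeq\RHom_B(Z,B)\otimes^L_BP$ and $\colim P\simeq N$, which gives the cofiber sequence. If $F'$ is a resolution of $N$, then the maps $F'_{<n}\to F'$ are cofinal, because perfect objects are compact. So the cofiber is computed by the morphism complex of $\mathcal{V}(B)$. Hence the projection to $\mathcal{V}(B)$, which kills perfect objects, induces an equivalence from the quotient.
\end{proof}

\subsection{Koszul complexes at closed points}\label{subsec-koszul}
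Let $x$ be a closed point of a Noetherian scheme $\X$, with local ring $(R,\m)$ and residue field $k(x)$. Let $K=K_x$ be the Koszul complex on a minimal generating set of $\m$, say with $e$ elements. It is a commutative dg $R$-algebra with $H_0(K)=k(x)$. So $k(x)$ generates $\Db(K)$ as a thick subcategory.

Complexes of $R$-modules with homology of finite length may be viewed as complexes on $\X$ supported at $x$. In this way $K$ is a commutative algebra in $\Perf(\X)$, and we get a functor $i_*\colon\Db(K)\to\Db(\X)$. Its left and right adjoints are
\[
i^*N=K\otimes_RN_x\qquad\text{and}\qquad i^!N=\RHom_R(K,N_x)\simeq\Sigma^{-e}i^*N.
\]
All three functors preserve perfect objects, so they induce adjoint functors on singularity categories. Applying this to $\X$ and to $\Spec R$ gives, for $N\in\Sg(\X)$,
\begin{equation}\label{eq-local}
\RHom_{\Sg(\X)}(k(x),N)\simeq\RHom_{\Sg(K)}(k(x),i^!N)\simeq\RHom_{\Sg(R)}(k(x),N_x).
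\end{equation}

\begin{lemma}\label{lemma-detect}
Let $\X$ be a Noetherian scheme and $N\in\Sg(\X)$.
\begin{enumerate}
\item If $N\neq0$, then $\RHom_{\Sg(\X)}(k(x),N)\neq0$ for some closed point $x$.
\item Let $x$ be a closed point. If $\RHom_{\Sg(\X)}(k(x),N)$ is nonzero and each of its homology groups is finite dimensional over $k(x)$, then $\OO_{\X,x}$ is Gorenstein.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $N$ by $N\oplus\Sigma N$, we may assume that it comes from $\Db(\X)$.

(1) The locus where $N$ is not perfect is closed and nonempty, so it contains a closed point $x$. Then $\Tor^R(k(x),K\otimes_R N_x)$ is unbounded, so $i^!N$ is not perfect over $K$. Since $k(x)$ generates $\Sg(K)$, the middle term of \eqref{eq-local} is nonzero.

(2) Write $k=k(x)$. By \eqref{eq-local}, the complex $N_x$ is not perfect. Its minimal free resolution is exact in high degrees and does not stop, so $\Tor^R_j(k,N_x)\neq0$ for all $j\gg0$. Now $\RHom_R(k,R)$ is represented by a complex of $k$-vector spaces. Hence
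\[
H_0\bigl(\RHom_R(k,R)\otimes^L_RN_x\bigr)\cong\bigoplus_i\Ext^i_R(k,R)\otimes_k\Tor^R_i(k,N_x).
\]
This is finite dimensional, by Lemma~\ref{lemma-vogel}, the hypothesis, and the finiteness of each $\Ext^n_R(k,N_x)$. So $\Ext^i_R(k,R)=0$ for $i\gg0$, and $R$ is Gorenstein.
\end{proof}

\section{Lifting functors to the bounded derived category}\label{sec-lifting}

In this section and the next, $k$ is any field. A dg $k$-algebra $A$ is \emph{proper connective} if it is concentrated in degrees $\geq0$ and $H(A)$ is finite dimensional. We call it \emph{split} if, in addition, $A_0$ contains a subalgebra $L=k\times\cdots\times k$ that maps isomorphically onto $H_0(A)$ modulo its radical. The factors of $L$ are then the simple $H_0(A)$-modules, and they generate $\Db(A)$ as a thick subcategory.

The first lemma is a standard piece of Koszul duality. We include the proof because we need the degrees of the generators.

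\begin{lemma}\label{lemma-cells}
Let $A$ be split. The full dg subcategory of $\Db(A)$ on the simple modules is quasi-equivalent to a dg category $\mathcal{U}$ with the following properties. As a graded category it is free on finitely many arrows $u_1,\dots,u_s$, all of negative degree. Each $\partial u_i$ is a linear combination of paths in $u_1,\dots,u_{i-1}$.
\end{lemma}

\begin{proof}
Write $A=L\oplus\bar A$, where $\bar A$ is the kernel of $A\to L$. The derived endomorphism algebra of $L$ is the graded dual of the bar construction of $\bar A$ over $L$. By Kadeishvili's theorem we may replace $\bar A$ with a minimal $A_\infty$-structure $(m_n)_{n\geq2}$ on $V=H(\bar A)$; see \cite{keller}. The space $\Sigma V$ is finite dimensional and lies in degrees $\geq1$. So the bar construction is finite dimensional in each degree, and its dual is the tensor algebra over $L$ on the dual of $\Sigma V$. The generators have negative degree, and the differential is dual to the operations $m_n$. Let $\mathcal{U}$ be this algebra, viewed as a category with one object for each factor of $L$.

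It remains to order the generators. Put $J=V_0$, the radical of $H_0(A)$. Filter each $V_d$ by the subspaces $\sum_{a+b=t}J^aV_dJ^b$ for $t\geq0$; this filtration is finite. Choose a homogeneous basis of $V$ compatible with these filtrations and with the idempotents of $L$. Order it first by degree and then by depth in the filtration.

Suppose that a basis element $v$ occurs in $m_n(v_1,\dots,v_n)$. Then
\[
|v|=|v_1|+\dots+|v_n|+n-2.
\]
So $|v|\geq|v_j|$ for every $j$. Equality can hold only if $n=2$ and the other factor lies in $J$, and then $v$ is deeper than $v_j$. Thus every $v_j$ precedes $v$, and the dual basis is ordered as required.
\end{proof}

\begin{proposition}\label{prop-lift}
Let $A$ and $B$ be proper connective, with $A$ split. For every $k$-linear functor $\Phi\colon\Sg(A)^{\op}\to\Sg(B)$ there is a $k$-linear functor
\[
\widetilde\Phi\colon\Db(A)^{\op}\to\Db(B)
\]
with $q\circ\widetilde\Phi\simeq(\Phi\oplus\Sigma\Phi)\circ q$. In particular, $\widetilde\Phi(A)$ is perfect.
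\end{proposition}

\begin{proof}
The functor $(\Phi\oplus\Sigma\Phi)\circ q$ takes values in $\Db(B)/\Perf(B)$, which is modelled by $\mathcal{V}(B)$. Restrict it to $\mathcal{U}^{\op}$. By Lemma~\ref{lemma-cells} this dg category is cofibrant, and every dg category is fibrant \cite{tabuada}. So the restriction is represented by a strict dg functor $\phi\colon\mathcal{U}^{\op}\to\mathcal{V}(B)$.

The functor $\phi$ sends the objects to finitely many resolutions $F^1,\dots,F^r$. Choose $B$-linear maps $f_i$ between them that represent the morphisms $\phi(u_i)$. For a linear combination $w$ of paths, let $w(f)$ be the result of substituting $f_i$ for $u_i$. The finitely many maps
\[
\partial f_i-(\partial u_i)(f),\qquad 1\leq i\leq s,
\]
are zero in $\mathcal{V}(B)$. So there is a single $n$ such that each of them has its image in the submodule $F^a_{<n}$ of its target $F^a$.

Each $f_i$ has negative degree. So it sends a basis element of degree $<n$ to an element of degree $<n$, and it therefore preserves the submodules $F^a_{<n}$. Let $\bar f_i$ be the induced maps between the resolutions $F^a/F^a_{<n}$. These satisfy $\partial\bar f_i=(\partial u_i)(\bar f)$ exactly. Hence they define a dg functor from $\mathcal{U}^{\op}$ to the dg category of resolutions, which models $\Db(B)$. The projections $F^a\to F^a/F^a_{<n}$ are isomorphisms in $\mathcal{V}(B)$ and carry $f_i$ to $\bar f_i$. So the new dg functor lifts $\phi$.

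Now $\mathcal{U}$ generates $\Db(A)$ as a thick subcategory, and $\Db(B)$ is idempotent complete. So the lift extends to a functor $\widetilde\Phi$ on $\Db(A)^{\op}$. The functors $q\circ\widetilde\Phi$ and $(\Phi\oplus\Sigma\Phi)\circ q$ agree on $\mathcal{U}^{\op}$, so they agree everywhere. The last statement follows from $q(A)=0$.
\end{proof}

\section{Dual pairs between singularity categories are finite}\label{sec-finite}

Let $A$ be split, and let $\cF\colon\Db(A)^{\op}\to\mathcal{D}(k)$ be a $k$-linear functor. Then $\cF(A)$ is a dg $A$-module. We define
\[
\widehat{\cF}(M)=\RHom_A(M,\cF(A)).
\]
There is a map $\cF\to\widehat{\cF}$, natural in $\cF$, which is an equivalence on perfect objects. We denote its cofiber by $T\cF$. Since $T\cF$ kills perfect objects, we may regard it as a functor on $\Sg(A)^{\op}$.

\begin{lemma}\label{lemma-completion}
The following hold.
\begin{enumerate}
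\item If $H_i\cF(L)=0$ for $i\gg0$, then $T\cF=0$.
\item Let $\cF=\colim_j\cF_j$ be a sequential colimit. Suppose there is an integer $c$ with $H_i\cF_j(A)=0$ for all $i>c$ and all $j$. Then $T\cF\simeq\colim_jT\cF_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation. If an $A$-module $N$ has homology only in degrees $\geq n$, and $E$ has homology only in degrees $\leq c$, then
\begin{equation}\label{eq-bound}
H_i\RHom_A(N,E)=0\quad\text{for } i>c-n.
\end{equation}

(1) Suppose that $H_i\cF(L)=0$ for $i>c$. An object $N\in\Db(A)$ with homology in degrees $\geq n$ is a finite extension of objects $\Sigma^mS$, with $S$ simple and $m\geq n$. As $\cF$ is contravariant, $H_i\cF(N)=0$ for $i>c-n$. In particular, $\cF(A)$ has homology in degrees $\leq c$. So \eqref{eq-bound} gives the same vanishing for $\widehat{\cF}(N)$, and $H_iT\cF(N)=0$ for $i>c-n+1$.

Now let $F$ be any resolution. Then $T\cF(F)\simeq T\cF(F/F_{<n})$ for every $n$. Letting $n$ grow, we see that $T\cF(F)$ has no homology.

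(2) We must show that $\RHom_A(F,-)$ preserves the colimit of the modules $\cF_j(A)$. Fix a degree $i$. By \eqref{eq-bound}, in computing $H_i$ we may replace $F$ by $F_{<n}$, with one value of $n$ serving for all the $\cF_j(A)$ and for their colimit. The perfect module $F_{<n}$ is compact, so the claim follows.
\end{proof}

\begin{theorem}\label{them-finite}
Let $A$ and $B$ be proper connective dg $k$-algebras, with $A$ split. Let $(\Phi,\Psi)$ be a dual pair between $\Sg(A)$ and $\Sg(B)$. Then $\langle M,Z\rangle$ is degreewise finite for all $M\in\Sg(A)$ and $Z\in\Sg(B)$.
\end{theorem}

\begin{proof}
Passing to summands, we may assume that $Z\in\Db(B)$. Take $\widetilde\Phi$ as in Proposition~\ref{prop-lift}, and put $E=\widetilde\Phi(A)$. This is a perfect $B$-module. The functor
\[
\mathcal{H}(M)=\RHom_{\Sg(B)}(qZ,q\widetilde\Phi M)\simeq\langle qM,qZ\rangle\oplus\Sigma\langle qM,qZ\rangle
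\]
on $\Db(A)^{\op}$ factors through $\Sg(A)^{\op}$. There it is represented by $Z'=\Psi qZ\oplus\Sigma\Psi qZ$. It suffices to prove that its values are degreewise finite.

Let $W=\RHom_B(Z,B)$. This is a right $B$-module which is degreewise finite and has no homology in large degrees. For a right $B$-module $V$, set
\[
\cF_V(M)=V\otimes^L_B\widetilde\Phi M,\qquad\text{and set}\qquad\cG(M)=\RHom_B(Z,\widetilde\Phi M).
\]
By Lemma~\ref{lemma-vogel}, $\mathcal{H}$ is the cofiber of the natural map $\cF_W\to\cG$.

We first claim that $\mathcal{H}\simeq T\cF_W$. Consider the commutative square
\[
\begin{tikzcd}
\cF_W \arrow[r] \arrow[d] & \cG \arrow[d] \\
\widehat{\cF}_W \arrow[r] & \widehat{\cG}.
\end{tikzcd}
\]
Since $E$ is perfect, $\cF_W(A)\to\cG(A)$ is an equivalence. So the bottom arrow is an equivalence. Since $Z$ and $\widetilde\Phi L$ have bounded homology, $\cG(L)$ has no homology in large degrees. So the right arrow is an equivalence by Lemma~\ref{lemma-completion}(1). The top and left arrows therefore have the same cofiber, which is the claim.

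Next, write $W=\colim_jW_j$, where $W_j=\tau_{\geq-j}W$ is the soft truncation. It exists because $B$ lives in degrees $\geq0$. Each $W_j$ has finite dimensional total homology, and these homologies vanish above a common degree. As $E$ is perfect, both statements also hold for the complexes $\cF_{W_j}(A)=W_j\otimes^L_BE$. We have $\cF_W=\colim_j\cF_{W_j}$, so Lemma~\ref{lemma-completion}(2) gives
\[
\mathcal{H}\simeq\colim_jT\cF_{W_j}.
\]

Each $T\cF_{W_j}(M)$ is degreewise finite. Indeed, it is the cofiber of a map
\[
W_j\otimes^L_B\widetilde\Phi M\longrightarrow\RHom_A(M,W_j\otimes^L_BE).
\]
Here $W_j$ and $W_j\otimes_B^LE$ have finite dimensional total homology, while $\widetilde\Phi M$ and $M$ have resolutions whose bases are bounded below and finite in each degree. So both ends are degreewise finite.

Finally, the colimit above is a colimit of functors on $\Sg(A)^{\op}$, and $\mathcal{H}$ is represented by $Z'$. The identity of $Z'$ is a class in $H_0\mathcal{H}(Z')$, so it lifts to $H_0T\cF_{W_j}(Z')$ for some $j$. By Yoneda's lemma, the lift gives a section of $T\cF_{W_j}\to\mathcal{H}$. Thus $\mathcal{H}$ is a retract of a functor with degreewise finite values.
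\end{proof}

\begin{remark}
Contravariance enters through Lemma~\ref{lemma-completion}. The functor $\widetilde\Phi$ turns a resolution of $M$ into a \emph{co}resolution of $\widetilde\Phi M$ by perfect modules, naturally in $M$. Over a non-Gorenstein ring, most modules have no such coresolution.
\end{remark}

\section{Dualities on the singularity category of a scheme}\label{sec-schemes}

We now apply Theorem~\ref{them-finite} to the Koszul complexes of Section~\ref{subsec-koszul}. No dualizing complex and no separation hypothesis is needed in this section.

\subsection{Functors linear over a field}

\begin{theorem}\label{them-field}
Let $\X$ and $\Y$ be Noetherian schemes over a field $k$, and let $(\Phi,\Psi)$ be a dual pair between $\Sg(\X)$ and $\Sg(\Y)$. Let $x\in\X$ and $y\in\Y$ be closed points whose residue fields are finite over $k$, with $k(x)$ separable over $k$. Then $\langle k(x),k(y)\rangle$ is degreewise finite. If it is nonzero, then $\OO_{\X,x}$ is Gorenstein.
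\end{theorem}

\begin{proof}
First assume that $k(x)=k$. The Koszul complexes $K_x$ and $K_y$ are proper connective dg $k$-algebras, and $K_x$ is split. For $M\in\Sg(K_x)$ and $Z\in\Sg(K_y)$, the adjunctions of Section~\ref{subsec-koszul} give
\[
\RHom_{\Sg(K_y)}(Z,\,i_y^!\Phi\, i_{x*}M)\simeq\langle i_{x*}M,i_{y*}Z\rangle\simeq\RHom_{\Sg(K_x)}(M,\,i_x^!\Psi\, i_{y*}Z).
\]
So we have a dual pair between $\Sg(K_x)$ and $\Sg(K_y)$. Theorem~\ref{them-finite}, applied to $M=k(x)$ and $Z=k(y)$, gives the finiteness.

In general, let $k'$ be a Galois closure of $k(x)$ over $k$, and let $\pi\colon\X_{k'}\to\X$ be the projection. Both $\pi^*$ and $\pi_*$ preserve perfect complexes. By \eqref{eq-basechange} and adjunction, the functor $\Sg(\X)_{k'}\to\Sg(\X_{k'})$ induced by $\pi^*$ is fully faithful. It is an equivalence, because separability makes each object $N$ a summand of $\pi^*\pi_*N$. The same holds for $\Y$. So the dual pair base changes to one between $\Sg(\X_{k'})$ and $\Sg(\Y_{k'})$.

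The sheaf $k(x)\otimes_kk'$ is a finite sum of residue fields of $k'$-rational points, and $k(y)\otimes_kk'$ is a finite sum of residue fields of closed points. By the first case, $\langle k(x),k(y)\rangle\otimes_kk'$ is degreewise finite. Hence so is $\langle k(x),k(y)\rangle$.

For the last statement, apply Lemma~\ref{lemma-detect}(2) to $N=\Psi k(y)$.
\end{proof}

\begin{corollary}\label{cor-varieties}
Let $\X$ and $\Y$ be of finite type over a perfect field $k$. All functors below are $k$-linear.
\begin{enumerate}
\item If $\Phi\colon\Sg(\X)^{\op}\to\Sg(\Y)$ belongs to a dual pair, then $\Phi k(x)=0$ for every non-Gorenstein closed point $x$ of $\X$.
\item If $\Sg(\X)^{\op}\simeq\Sg(\Y)$, then both $\X$ and $\Y$ are Gorenstein.
\item If $\Y$ is Gorenstein and there is a fully faithful functor $F\colon\Sg(\X)\to\Sg(\Y)$ with a right adjoint, then $\X$ is Gorenstein.
\end{enumerate}
In particular, if $\Sg(\X)\simeq\Sg(\Y)$, then $\X$ is Gorenstein if and only if $\Y$ is.
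\end{corollary}

\begin{proof}
(1) Suppose that $\Phi k(x)\neq0$. Lemma~\ref{lemma-detect}(1) gives a closed point $y$ with $\langle k(x),k(y)\rangle\neq0$. Then $\OO_{\X,x}$ is Gorenstein by Theorem~\ref{them-field}.

(2) A non-Gorenstein scheme has a non-Gorenstein closed point $x$. This point is singular, so $k(x)\neq0$ in $\Sg(\X)$. By (1) there is no such point. The hypothesis is symmetric in $\X$ and $\Y$.

(3) As $\Y$ is Gorenstein, the derived dual $(-)^*$ into $\OO_\Y$ is a duality on $\Db(\Y)$ that preserves perfect complexes. Let $G$ be the right adjoint of $F$. Then
\[
\RHom(Z,(FM)^*)\simeq\RHom(FM,Z^*)\simeq\RHom(M,G(Z^*)).
\]
So $M\mapsto(FM)^*$ belongs to a dual pair. It kills no nonzero object, and we conclude as in (2).
\end{proof}

\subsection{Functors linear over the scheme}
An arbitrary Noetherian scheme has no ground field. However, each Koszul complex $K_x$ is an algebra over a field up to homotopy, and this is enough.

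\begin{lemma}\label{lemma-koszul}
Let $x$ be a closed point of a Noetherian scheme $\X$. Put $K=K_x$ and $k=k(x)$.
\begin{enumerate}
\item The functor $i^*$ induces a $K$-linear equivalence $\Sg(\X)_K\simeq\Sg(K)$.
\item There is a map of $E_\infty$-rings $k\to K$ that induces an isomorphism on $H_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq-basechange}, the mapping complex from $M_K$ to $N_K$ is
\[
\RHom_{\Sg(\X)}(M,K\otimes N)\simeq\RHom_{\Sg(\X)}(M,i_*i^*N)\simeq\RHom_{\Sg(K)}(i^*M,i^*N).
\]
So the functor is fully faithful, and its image is a thick subcategory. It remains to show that the image contains $k$.

Consider the $K$-linear map $i^*k=K\otimes_Rk\to k\otimes^L_Rk$. The Koszul complex on a minimal generating set of $\m$ is a degreewise split subcomplex of the minimal free resolution of $k$ \cite[Chapter~IV, Appendix~I]{serre}. So this map is injective on homology. Its target is a complex of $k$-vector spaces, on which $K$ acts through $k$. Composing with a $k$-linear projection onto the image in homology, we find that $i^*k$ is quasi-isomorphic, over $K$, to a sum of shifts of $k$. Thus $k$ is a summand of $i^*k$.

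(2) The homology of $K$ has finite length, so $K\to K\otimes_R\widehat R$ is a quasi-isomorphism. We may therefore assume that $R$ is complete. If $k$ has characteristic zero, use a coefficient field.

Otherwise, let $p$ be the characteristic. Cohen's structure theorem gives a local map $C\to R$, inducing an isomorphism of residue fields, where $C$ is a discrete valuation ring with uniformizer $p$. Since $p\in\m$, there is an element $z\in K_1$ with $\partial z=p$, and $z^2=0$ in the exterior algebra $K$. This defines a map of commutative dg rings from the Koszul complex of $p$ over $C$ to $K$. Its source is quasi-isomorphic to $k$.
\end{proof}

\begin{theorem}\label{them-linear}
Let $\X$ be a Noetherian scheme. If there is an $\OO_\X$-linear equivalence $\Sg(\X)^{\op}\simeq\Sg(\X)$, then $\X$ is Gorenstein.
\end{theorem}

\begin{proof}
Let $x$ be a closed point, with $K=K_x$ and $k=k(x)$. By base change and Lemma~\ref{lemma-koszul}(1), there is a $K$-linear equivalence $\Sg(K)^{\op}\simeq\Sg(K)$. By Lemma~\ref{lemma-koszul}(2) it is $k$-linear, and $K$ is equivalent to a split proper connective dg $k$-algebra. Theorem~\ref{them-finite} now shows that every mapping complex in $\Sg(K)$ is degreewise finite.

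By \eqref{eq-local}, the complex $\RHom_{\Sg(\X)}(k(x),k(x))$ is then degreewise finite. If it is zero, then $k(x)$ is perfect and $\OO_{\X,x}$ is regular. Otherwise $\OO_{\X,x}$ is Gorenstein by Lemma~\ref{lemma-detect}(2).
\end{proof}

\begin{remark}
In one case the enhancement is not needed. Suppose that a Noetherian local ring $R$ has a nonfree totally reflexive module $N$. By Lemma~\ref{lemma-vogel}, the $R$-modules $\Hom_{\Sg(R)}(N,Z)$ are finitely generated for all $Z$. If $\Phi$ is an $R$-linear self-duality of the underlying triangulated category, then $\Phi N\neq0$ and all the modules $\Hom_{\Sg(R)}(Z,\Phi N)$ are finitely generated. So $R$ is Gorenstein, by Lemma~\ref{lemma-detect}.
\end{remark}

\section{Quillen equivalences of stable derived categories}\label{sec-quillen}

Now let $\X$ be a semiseparated Noetherian scheme with a dualizing complex $D$, taken to be a bounded complex of injectives. We recall four abelian model structures on chain complexes of sheaves.

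In $\M^{inj}_{\mathrm{st}}$ and $\M^{inj}_{\mathrm{to}}$ every complex is cofibrant. The fibrant objects are the acyclic, respectively totally acyclic, complexes of injectives \cite[Theorems~4.1 and~5.1]{EG}. In $\M^{flat}_{\mathrm{st}}$ and $\M^{flat}_{\text{F-to}}$ the fibrant objects are the complexes of cotorsion sheaves. The cofibrant objects are the acyclic, respectively F-totally acyclic, complexes of flats \cite{gillespie-mock,EG}. Here an acyclic complex $F$ of flats is \emph{F-totally acyclic} if $I\otimes F$ is acyclic for every injective $I$.

The categories of bifibrant objects are $S(Inj)$, $K_{to}(Inj)$, $S(Flat)$ and $K_{F\text{-}to}(\FC)$. A perfect complex acts on each of them by tensoring with a flat resolution. The structures $\M^{inj}_{\mathrm{to}}$ and $\M^{flat}_{\text{F-to}}$ are Quillen equivalent to each other, and to the Gorenstein injective and Gorenstein flat model structures on sheaves \cite[Theorem~8.2]{EG}.

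The next lemma collects known descriptions of the compact objects, keeping track of the linear structures.

\begin{lemma}\label{lemma-compacts}
There are $\OO_\X$-linear equivalences
\[
S(Inj)^c\simeq\Sg(\X),\qquad S(Flat)^c\simeq\Sg(\X)^{\op},\qquad K_{to}(Inj)^c\simeq\bigl(K_{to}(Inj)^c\bigr)^{\op}.
\]
\end{lemma}

\begin{proof}
Write $\mathcal{P}=\Perf(\X)$. By \cite{krause}, the category $K(Inj)$ is compactly generated, the functor to the derived category identifies its compact objects with $\Db(\X)$, and $S(Inj)$ is the right orthogonal $\mathcal{P}^\perp$. By \cite{murfet}, the K-flat resolutions of perfect complexes are compact in the derived category of flat sheaves, which is equivalent to $K(\FC)$. Their right orthogonal consists of the acyclic complexes.

The equivalence $D\otimes-\colon K(\FC)\to K(Inj)$ of \cite[Theorem~7.6]{EG} commutes with the action of $\mathcal{P}$. So it identifies $S(Flat)$ with $(D\otimes\mathcal{P})^\perp$.

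An acyclic complex $F$ of flats is F-totally acyclic if and only if $D\otimes F$ is acyclic. One direction holds because $D$ is a bounded complex of injectives. For the other, every injective sheaf is homotopy equivalent to $D\otimes F'$ for a bounded complex $F'$ of flats \cite[Propositions~7.3 and~7.5]{EG}. Moreover, $D\otimes-$ identifies the F-totally acyclic complexes with the totally acyclic ones \cite[Theorem~8.1]{EG}. Inside $K(Inj)$ we therefore have
\begin{equation}\label{eq-three}
S(Inj)=\mathcal{P}^\perp,\qquad S(Flat)\simeq(D\otimes\mathcal{P})^\perp,\qquad K_{to}(Inj)=(\mathcal{P}\cup D\otimes\mathcal{P})^\perp.
\end{equation}

By Neeman's localization theorem \cite{neeman-loc}, the compact objects of these three categories are the idempotent completions of the quotients of $\Db(\X)$ by the thick subcategories generated by $\mathcal{P}$, by $D\otimes\mathcal{P}$, and by both. The derived dual into $D$ is an $\OO_\X$-linear self-duality of $\Db(\X)$ which exchanges $\mathcal{P}$ and $D\otimes\mathcal{P}$. So the second quotient is opposite to the first, and the third is opposite to itself.
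\end{proof}

\begin{theorem}\label{them-main}
Let $\X$ be a semiseparated Noetherian scheme with a dualizing complex $D$. The following are equivalent.
\begin{enumerate}
\item $\X$ is Gorenstein.
\item $\M^{inj}_{\mathrm{st}}=\M^{inj}_{\mathrm{to}}$, and $D\otimes-\colon\M^{flat}_{\mathrm{st}}\to\M^{inj}_{\mathrm{st}}$ is a Quillen equivalence.
\item Two of $S(Inj)$, $S(Flat)$ and $K_{to}(Inj)$ are $\OO_\X$-linearly equivalent.
\end{enumerate}
If $\X$ is of finite type over a perfect field $k$, these are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item Two of $S(Inj)$, $S(Flat)$ and $K_{to}(Inj)$ are $k$-linearly equivalent.
\end{enumerate}
If $\X$ is of finite type over $\mathbb{Q}$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item Two of $\M^{inj}_{\mathrm{st}}$, $\M^{flat}_{\mathrm{st}}$ and $\M^{inj}_{\mathrm{to}}$ are connected by a zig-zag of Quillen equivalences.
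\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\X$ is Gorenstein. Then $D$ is locally a shift of a line bundle, so $D\otimes\mathcal{P}=\mathcal{P}$, and the three subcategories in \eqref{eq-three} coincide. Thus acyclic complexes of injectives are totally acyclic, and acyclic complexes of flats are F-totally acyclic. So $\M^{inj}_{\mathrm{st}}=\M^{inj}_{\mathrm{to}}$ and $\M^{flat}_{\mathrm{st}}=\M^{flat}_{\text{F-to}}$, and (2) follows from \cite[Theorem~8.1]{EG}. Clearly (2) implies (3) and (5), and (3) implies (4).

An equivalence preserves compact objects. So by Lemma~\ref{lemma-compacts}, a linear equivalence between any two of the three categories produces a linear equivalence $\Sg(\X)^{\op}\simeq\Sg(\X)$. Hence (3) implies (1) by Theorem~\ref{them-linear}, and (4) implies (1) by Corollary~\ref{cor-varieties}(2).

Finally, a zig-zag of Quillen equivalences induces an equivalence of the underlying $\infty$-categories. The Eilenberg--Mac Lane spectrum of $\mathbb{Q}$ is an idempotent algebra. So any equivalence between $\mathbb{Q}$-linear presentable stable $\infty$-categories is $\mathbb{Q}$-linear \cite[\S4.8.2]{lurie}. Thus (5) implies (4) with $k=\mathbb{Q}$.
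\end{proof}

Over a field, the two sides may come from different schemes.

\begin{corollary}\label{cor-two}
Let $\X$ and $\Y$ be semiseparated schemes of finite type over a perfect field $k$.
\begin{enumerate}
\item If the injective stable derived category of $\X$ is $k$-linearly equivalent to the flat stable derived category of $\Y$, then both schemes are Gorenstein.
\item If either stable derived category of $\X$ is $k$-linearly equivalent to the category $K_{to}(Inj)$ of $\Y$, then $\X$ is Gorenstein.
\end{enumerate}
\end{corollary}

\begin{proof}
Both schemes have dualizing complexes. By Lemma~\ref{lemma-compacts}, we get $\Sg(\X)\simeq\Sg(\Y)^{\op}$ in case (1) and $\Sg(\X)\simeq\Sg(\X)^{\op}$ in case (2). Apply Corollary~\ref{cor-varieties}(2).
\end{proof}

\section{Finite dimensional algebras}\label{sec-algebras}

Theorem~\ref{them-finite} does not use commutativity. For a finite dimensional algebra $A$, let $S(Inj\,A)$ and $S(Proj\,A)$ be the categories of acyclic complexes of injective and of projective modules.

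\begin{theorem}\label{them-algebras}
Let $A$ and $B$ be finite dimensional algebras over an algebraically closed field $k$. If there is a $k$-linear equivalence $\Sg(A)^{\op}\simeq\Sg(B)$, then all morphism spaces in the homotopy categories of $\Sg(A)$ and $\Sg(B)$ are finite dimensional. In particular, this conclusion holds for $\Sg(A)$ and $\Sg(A^{\op})$ whenever $S(Inj\,A)$ and $S(Proj\,A)$ are $k$-linearly equivalent.
\end{theorem}

\begin{proof}
Up to Morita equivalence $A$ is basic, and then it is split. Let $\Phi$ be the equivalence. Every object of $\Sg(B)$ has the form $\Phi M$, so Theorem~\ref{them-finite} gives the first statement.

Put $A^\vee=\Hom_k(A,k)$. By \cite{IK}, the equivalence $A^\vee\otimes_A-$ identifies $S(Proj\,A)$ with the right orthogonal of $A^\vee$ in $K(Inj\,A)$. So its compact objects form the idempotent completion of the quotient of $\Db(A)$ by the thick subcategory generated by $A^\vee$. Vector space duality identifies this with $\Sg(A^{\op})^{\op}$. Since $S(Inj\,A)^c\simeq\Sg(A)$ by \cite{krause}, the second statement follows from the first.
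\end{proof}

\begin{remark}
For noncommutative algebras the conclusion cannot be strengthened to the Gorenstein property. Let $A$ be the algebra with radical square zero whose quiver consists of a loop and one further arrow, running into it from a second vertex. It is not Gorenstein. However, one-point extensions and coextensions do not change singularity categories \cite{chen}. So both $\Sg(A)$ and $\Sg(A^{\op})$ are equivalent to the self-dual category $\Sg(k[t]/(t^2))$. Commutativity enters the results on schemes through Lemma~\ref{lemma-detect}(2).
\end{remark}

\begin{thebibliography}{99}

\bibitem{AV} L.~L. Avramov and O.~Veliche, \emph{Stable cohomology over local rings}, Adv. Math. \textbf{213} (2007), 93--139.

\bibitem{buchweitz} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr., vol. 262, Amer. Math. Soc., 2021.

\bibitem{chen} X.-W. Chen, \emph{The singularity category of an algebra with radical square zero}, Doc. Math. \textbf{16} (2011), 921--936.

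\bibitem{CW} X.-W. Chen and Z.~Wang, \emph{The dg Leavitt algebra, singular Yoneda category and singularity category}, with an appendix by B.~Keller and Y.~Wang, Adv. Math. \textbf{440} (2024).

\bibitem{cohn} L.~Cohn, \emph{Differential graded categories are $k$-linear stable $\infty$-categories}, arXiv:1308.2587.

\bibitem{efimov} A.~I. Efimov, \emph{Homotopy finiteness of some DG categories from algebraic geometry}, J. Eur. Math. Soc. \textbf{22} (2020), 2879--2942.

\bibitem{EG} S.~Estrada and J.~Gillespie, \emph{Quillen equivalences inducing Grothendieck duality for unbounded chain complexes of sheaves}, arXiv preprint, April 2021.

\bibitem{gillespie-mock} J.~Gillespie, \emph{Models for mock homotopy categories of projectives}, Homology Homotopy Appl. \textbf{18} (2016), 247--263.

\bibitem{goichot} F.~Goichot, \emph{Homologie de Tate--Vogel \'equivariante}, J. Pure Appl. Algebra \textbf{82} (1992), 39--64.

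\bibitem{IK} S.~Iyengar and H.~Krause, \emph{Acyclicity versus total acyclicity for complexes over Noetherian rings}, Doc. Math. \textbf{11} (2006), 207--240.

\bibitem{keller} B.~Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. \textbf{3} (2001), 1--35.

\bibitem{krause} H.~Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem{lurie} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{murfet} D.~Murfet, \emph{The mock homotopy category of projectives and Grothendieck duality}, Ph.D. thesis, Australian National University, 2007.

\bibitem{MS} D.~Murfet and S.~Salarian, \emph{Totally acyclic complexes over Noetherian schemes}, Adv. Math. \textbf{226} (2011), 1096--1133.

\bibitem{neeman-loc} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

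\bibitem{neeman-flat} A.~Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem{serre} J.-P. Serre, \emph{Local algebra}, Springer Monogr. Math., Springer, 2000.

\bibitem{tabuada} G.~Tabuada, \emph{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 15--19.

\bibitem{toen} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

\bibitem{WE} J.~Wang and S.~Estrada, \emph{Homotopy equivalences and Grothendieck duality over rings with finite Gorenstein weak global dimension}, arXiv:2402.03010.

\bibitem{wang} Z.~Wang, \emph{Singular equivalence of Morita type with level}, J. Algebra \textbf{439} (2015), 245--269.

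\end{thebibliography}

\end{document}
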